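\documentclass[prd,reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\def\d{\text{d}}

\begin{document}

\title{The Gauge Axion without Gravity: \\ Exact Quality and Strings Made of Gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The gauge axion is a two-form that solves the strong-$CP$ problem with exact quality.
It has been argued that it can be UV-completed only in a theory of gravity, and that its strings must be fundamental.
We settle both points by constructing a completion in local quantum field theory.
We place the six-dimensional superconformal theory with gauge group $SU(3)$ and twelve flavors on a two-sphere, in a strong background flavor field.
The background breaks supersymmetry and fixes the gauge coupling at a parametrically small value.
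The massless fields are the gluons and one gauge axion, and light quarks can be added.
No local operator, and no object other than a color instanton, breaks the shift symmetry of this axion.
Its strings are smooth configurations of gluons, with domain wall number one and core tension $16\pi^3f^2/g^2$.
We give an explicit solution, and show that a one-loop force keeps the lightest string parametrically thicker than the cutoff length.
Exact quality therefore requires neither gravity nor fundamental strings.
\end{abstract}

\maketitle

\section{Introduction}

The vacuum angle $\theta$ of QCD violates $CP$, and its observed smallness is the strong-$CP$ problem.
The Peccei-Quinn (PQ) mechanism relaxes this angle by means of an axion \cite{PQ}.
Since the mechanism rests on a global symmetry, local operators that break the symmetry can displace the vacuum.
This is the quality problem.

The gauge axion \cite{Dvali05,Dvali22} avoids the problem by using a two-form $B_{\mu\nu}$ that shifts under color gauge transformations.
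No function of the resulting gauge invariants can generate $\langle G\tilde G\rangle\neq0$, and the quality is then said to be exact.
What lies behind this effective field theory (EFT) is a separate question.

Dvali, Komisel, Sakhelashvili and Wachowitz \cite{DKSW} approached it through topological defects.
From the domain walls of the gauge axion they inferred that strings sourcing $B_{\mu\nu}$ exist.
With no field theory completion available, they concluded that these strings are fundamental, and took this as evidence that exact quality requires a completion in gravity (see also \cite{later}).
The tension of the strings, their core, and the number $N$ of attached walls remained undetermined.

The closest constructions of solitonic strings are those of Craig and Madden \cite{CM} and of Petrossian-Byrne and Villadoro \cite{PV}.
There the axion is a five-dimensional Wilson line and its string is an 't~Hooft-Polyakov monopole string.
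These models are EFTs with a cutoff, and their quality is not exact.
As both papers stress, the $W$ bosons that resolve the core necessarily generate a potential proportional to $e^{-M_WL}$, with $L$ the length of the circle.
This fits the expectation of \cite{DKSW}, since a smooth core is paid for by a new source of shift symmetry breaking.

In this paper we show that the expectation fails.
We construct a UV-complete theory without gravity, whose low-energy limit is precisely the minimal model of \cite{DKSW}: pure $SU(3)$ Yang-Mills theory with one gauge axion.
We first find its vacuum and spectrum in a controlled expansion.
We then show that the quality is exact, including against the disorder operators that the four-dimensional argument leaves out.
Finally, we construct the strings.
They have $N=1$ and core tension
\begin{equation}\label{main}
 T=\frac{16\pi^3}{g^2}\,f^2 ,
\end{equation}
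where $f$ is the decay constant and $g$ is the gauge coupling at the compactification scale.
They are made of weakly coupled gluons and do not collapse.

Several ingredients are known.
The protection of axions by higher-dimensional gauge fields goes back to \cite{Witten84} and is developed in \cite{extra,Reece}.
The identification of wrapped Euclidean branes with gauge instantons is familiar from string theory \cite{SW}.
Instanton strings sourcing a two-form in flat six-dimensional space were found in \cite{Duff}, and their use as axion strings was suggested, but not worked out, in \cite{PV}.
The fixed point that we start from is also known \cite{SCFT}.
We add the stabilized non-supersymmetric vacuum, its exact quality, and the construction and stability of its axion strings.
We take the existence of the fixed point from the literature and work at the level of semiclassical field theory.

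\section{Gauge Axion}

Let $G=\d A-iA\wedge A$ be the gluon field strength, and let $C$ be the Chern-Simons form, normalized by
\begin{equation}
 \d C=q\equiv\frac{1}{8\pi^2}\tr G\wedge G .
\end{equation}
The gauge axion appears in the invariant combination $\tilde C=C+\d B/2\pi$.
In mostly-plus signature, the minimal Lagrangian is
\begin{equation}\label{L4}
 \Lag_4=-\frac{1}{2g^2}\tr G_{\mu\nu}G^{\mu\nu}
 -\frac{1}{12f^2}\tilde C_{\mu\nu\lambda}\tilde C^{\mu\nu\lambda}.
\end{equation}
The dual scalar $a\sim a+2\pi$ is defined by $\tilde C=\pm f^2*\d a$, with a sign that depends on the orientation.

The solution of the strong-$CP$ problem follows from the identity
\begin{equation}\label{B4}
 \d\tilde C=q .
\end{equation}
Since $\tilde C$ is a gauge-invariant local operator, its expectation value vanishes in a Poincar\'e-invariant vacuum.
Hence $\langle q\rangle=0$, whatever functions of $\tilde C$ and $G$ are added to \eqref{L4}.

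A completion can spoil this only by adding sources to \eqref{B4}.
In four dimensions such a source is a point, surrounded by a three-sphere with $\oint\tilde C\neq0$.
This is the disorder operator $e^{ia}$, which is local but is not a function of $\tilde C$.
PQ-violating operators and wrapped $W$ bosons both reduce to operators of this kind.\footnote{See \cite{BCQ} for a related discussion of quality in the two-form language.}

We shall therefore say that a completion has \emph{exact quality} if \eqref{B4} survives deformations by all local operators of the complete theory, to all orders, and if every object sourcing $\d\tilde C$ is a color instanton.
As in \cite{DKSW}, this is a statement about $\langle q\rangle$.
A $CP$-odd deformation can still have other observable effects.

\section{The Gauge Axion from a Six-Dimensional Fixed Point}

\subsection{The Fixed Point}

Our input is the following result \cite{SCFT}.
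There is a six-dimensional $(1,0)$ superconformal field theory (SCFT) whose tensor branch is described by one tensor multiplet, an $SU(3)$ vector multiplet, and twelve hypermultiplets in the triplet.
The bosons are a two-form $B$ with self-dual field strength $H$, a real scalar $\phi>0$, the gluons, and the hypermultiplet scalars $Q$.
We normalize $\phi$ to be the BPS tension of the instanton string.
The tensor branch EFT holds at energies below $\sqrt\phi$, and the SCFT is its completion.
The SCFT is a local quantum field theory with a stress tensor and no dynamical metric.

We couple the $SU(12)$ flavor symmetry to a non-dynamical gauge field with field strength $F$, and define $q_F=\tr F\wedge F/8\pi^2$.
For $SU(3)$ one has $\mathrm{tr}_{\bm3}G^4=\frac12(\tr G^2)^2$ and $\mathrm{tr}_{\bm8}G^4=9(\tr G^2)^2$.
The color and mixed color-flavor anomaly of the fermions is thus
\begin{equation}
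 I_8=\frac{1}{24}\left[4(6-9)\,q^2+24\,q\,q_F\right]=-\frac12q^2+q\,q_F .
\end{equation}
A self-dual field with $\d H=2\pi X$ contributes $\frac12X^2$, in the normalization in which the Dirac pairing of two strings is the product of their fluxes $\oint H/2\pi$ \cite{anomaly}.
Cancellation of the gauge anomaly requires
\begin{equation}\label{B6}
 \d H=2\pi\,(q-q_F),\qquad H=*H .
\end{equation}
We have omitted gravitational and $R$-symmetry four-forms, which vanish on our background.
In particular, $B$ shifts under color gauge transformations in the way that defines the gauge axion.

In this normalization the energy density of the two-form is \cite{HT}
\begin{equation}\label{EH}
 \mathcal E_H=\frac{1}{4\pi}\,\frac{1}{3!}H_{ijk}H_{ijk},
\end{equation}
with spatial indices.
Supersymmetry pairs each term in \eqref{B6} with a coupling to $\phi$, for dynamical and background fields alike \cite{tensor}.
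This gives
\begin{align}\label{L6}
 \Lag_6={}&-\frac{1}{4\pi}\left[(\partial\phi)^2+\frac{\mathcal R}{5}\phi^2\right]\nonumber\\
 &-\frac{\phi}{16\pi^2}\left[\tr G_{MN}G^{MN}-\tr F_{MN}F^{MN}\right]+\dots
\end{align}
Here $\mathcal R$ is the scalar curvature, and $1/5$ is the conformal coupling, which $Q$ shares.
As a check of the normalization, a static self-dual gluon field in flat space has the energy $\pi\int q\,(-\nabla^2)^{-1}q$ from $H$ exchange and the opposite energy from $\phi$ exchange.
This is the BPS cancellation of forces.
The relative sign of the two field strengths in \eqref{L6}, which the anomaly has fixed, will produce the vacuum.

\subsection{The Vacuum}

We place the SCFT on $\mathbb R^{1,3}\times S^2$.
The sphere has radius $R$, area $\mathcal A=4\pi R^2$ and area form $\varepsilon$.
We label its points by a unit vector $\bm n$ and its orthonormal directions by $5,6$.

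Both the vacuum and the string use the spherically symmetric $SU(2)$ connection \cite{ansatz}
\begin{equation}\label{W}
 W(b,w)=\frac{\bm\sigma}{2}\cdot\left[-b\,\bm n+(w_1-1)\,\bm n\times\d\bm n-w_2\,\d\bm n\right].
\end{equation}
Here $b$ is a one-form and $w=w_1+iw_2$ is a function on the $x^1x^2$-plane.
We identify $\bm n\times$ with multiplication by $i$ on the tangent plane of the sphere, so that $\bm e_6=i\bm e_5$.
The components of the curvature along $\bm\sigma/2$ are then
\begin{gather}
 \bm W_{12}=-b_{12}\,\bm n,\qquad
 \bm W_{56}=-\frac{1-|w|^2}{R^2}\,\bm n,\nonumber\\
 \bm W_{j\alpha}=\frac{iD_jw}{R}\,\bm e_\alpha ,\label{curv}
\end{gather}
where $j=1,2$, $\alpha=5,6$, $D_j=\partial_j-ib_j$ and $b_{12}=\partial_1b_2-\partial_2b_1$.

We group the twelve flavors into six doublets, and give each the background connection $W(0,\nu)$, with a real constant $\nu\gg1$.
The parameters $R$ and $\nu$ complete the definition of the theory.
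Smooth backgrounds do not change its short-distance behavior, so it remains UV-complete.

From \eqref{curv},
\begin{equation}\label{F2}
 \tr F_{MN}F^{MN}=2\,\tr F_{56}^2=\frac{6(\nu^2-1)^2}{R^4}.
\end{equation}
With $\mathcal R=2/R^2$, the potential following from \eqref{L6} is
\begin{equation}\label{V}
 V(\phi)=\frac{\phi^2}{10\pi R^2}-\frac{\phi}{8\pi^2}\tr F_{56}^2 .
\end{equation}
All other terms in the classical energy are non-negative.
The minimum therefore has $G=H=Q=0$ and
\begin{equation}\label{phi0}
 \phi_0=\frac{5R^2}{8\pi}\tr F_{56}^2=\frac{15(\nu^2-1)^2}{8\pi R^2}.
\end{equation}
Flat connections on $S^2$ are trivial, so color is unbroken.

Let us check that this vacuum lies within the validity of \eqref{L6}.
The scale of the flavor field is $\nu/R$, and
\begin{equation}\label{scales}
 \frac1R\ \ll\ \frac{\nu}{R}\ \ll\ \sqrt{\phi_0}\sim\frac{\nu^2}{R}.
\end{equation}
By scale invariance, a local term in the potential has the form $\phi^{3-k/2}\mathcal O_k$, up to logarithms.
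Here $\mathcal O_k$ is an invariant of dimension $k$ made of the backgrounds and their covariant derivatives.
Since $\mathcal O_k\lesssim(\nu/R)^k$, such a term is at most of order $\nu^{12-k}/R^6$.

There is no term with $k=0$, because the tensor branch is flat.
For $k=2$ the only invariant is $\mathcal R$.
For $k=4$ the only invariant containing $F$ is \eqref{F2}, and the purely geometric ones contribute $O(\nu^4)$.
Terms with $k\geq6$ and the one-loop determinant contribute $O(\nu^6\ln\nu)$.
Every further loop costs a factor $(\nu/R)^2/\phi_0\sim\nu^{-2}$.
The two terms in \eqref{V} are $O(\nu^8)$ and dominate.
Our formulas for the vacuum thus hold with relative corrections $O(\nu^{-2}\ln\nu)$.

\subsection{The Spectrum}

The sphere has no harmonic one-forms or spinors, and one harmonic two-form.
The flavor-neutral fields consequently have the masses
\begin{equation}
 m^2R^2=
 \begin{cases}
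 \ell(\ell+1) & \text{gluons and }B,\\
 \ell(\ell+1)+\frac25 & \phi,\\
 (\ell+1)^2 & \text{gauginos and tensorino},
 \end{cases}
\end{equation}
with $\ell=0,1,2,\dots$

For a flavor doublet of scalars, with orbital angular momentum $\bm L$,
\begin{equation}
 -R^2D^2=\bm L^2-(\nu-1)\,\bm\sigma\cdot\bm L+\tfrac12(\nu-1)^2 .
\end{equation}
The operator $\kappa=\bm\sigma\cdot\bm L+1$ takes non-zero integer values, and $\bm L^2=\kappa(\kappa-1)$.
Adding the conformal mass, we find
\begin{equation}\label{mQ}
 m_Q^2R^2=\left(\kappa-\frac\nu2\right)^2+\frac{\nu^2}{4}-\frac1{10}>0 .
\end{equation}

The mass matrix of the hyperfermions is the chiral Dirac operator on $S^2$.
We decompose a doublet into eigenvectors of $\bm\sigma\cdot\bm n$.
The operator then maps functions of spin weights $(0,-1)$ to functions of spin weights $(1,0)$.
Its derivative part raises the weight by one, and the term proportional to $\nu$ connects the two components of weight zero.
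At total angular momentum $J\geq1$ it is, up to phases,
\begin{equation}\label{Mf}
 \frac1R\begin{pmatrix}\sqrt{J(J+1)}&0\\ \nu&\sqrt{J(J+1)}\end{pmatrix}.
\end{equation}
At $J=0$ only the entry $\nu$ is present.
The Dirac masses are
\begin{equation}\label{mf}
 m_0R=\nu,\qquad m_J^\pm R=\sqrt{J(J+1)+\frac{\nu^2}{4}}\pm\frac\nu2 .
\end{equation}
For $\nu=1$ this reproduces the spectrum on the sphere without a gauge field.

For large $\nu$ the smallest mass is $2/(\nu R)$, and corrections cannot cancel it.
Up to logarithms, they multiply the non-zero entries of \eqref{Mf} by $1+O(\nu^{-2})$.
The empty entry changes the spin weight by two, so it requires two derivatives.
It is at most of order $J(J+1)/\nu$ times the expansion parameter $\nu^{-2}$.
The determinant is therefore unchanged at leading order.

We conclude that there are no tachyons, and that the only massless fields are the $\ell=0$ modes of the gluons and of $B$.

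\subsection{The Low-Energy Theory}

For these modes we write
\begin{equation}
 H=2\pi\tilde C+\d a\wedge\frac{\varepsilon}{\mathcal A},\qquad a=\int_{S^2}B .
\end{equation}
Since $F$ has components only along the sphere, $q_F=0$, and \eqref{B6} reduces to \eqref{B4}.
Self-duality gives $\tilde C=\pm*\d a/(2\pi\mathcal A)$, so that $B_{\mu\nu}$ and $a$ describe a single particle.
Integrating \eqref{EH} over the sphere gives its energy density, $[\dot a^2+(\nabla a)^2]/(4\pi\mathcal A)$.
Together with the gluon term in \eqref{L6}, this is the theory \eqref{L4} with
\begin{align}
 f^2&=\frac{1}{2\pi\mathcal A}=\frac{1}{8\pi^2R^2},\label{f}\\
 S\equiv\frac{8\pi^2}{g^2}&=\mathcal A\,\phi_0=\frac{15}{2}(\nu^2-1)^2 .\label{S}
\end{align}
Any $f$ and any sufficiently small $g$ can be obtained in this way.
The first Kaluza-Klein gluon has mass $\sqrt2/R=4\pi f$.
The confinement scale $\Lambda$ obeys $\ln(\Lambda R)\simeq-S/11$, and lies far below all the massive modes.

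Light quarks can be included as well.
Let $n_f\leq5$ of the doublets have parameters $\nu_i\ll1$ in place of $\nu$.
By \eqref{mf}, each of them gives one light Dirac triplet, of mass $\nu_i/R$.
By \eqref{mQ}, its scalars remain heavy, with $m_Q^2R^2\geq9/10-O(\nu_i)$.\footnote{Power counting alone would allow a comparable contribution from $|Q|^2\tr F^2/\phi$. This operator is absent, because $(1,0)$ supersymmetry does not allow a gauge kinetic function to depend on hypermultiplets \cite{tensor}.}
At leading order $\phi_0$ is multiplied by $1-n_f/6$.
In what follows we return to pure glue, the case studied in \cite{DKSW}.

\section{Exact Quality}

Let us deform the theory by arbitrary local operators of the SCFT, preserving four-dimensional Poincar\'e invariance.
The operators may violate $CP$ and supersymmetry, and their coefficients may vary over the sphere.
This includes changes of the metric of $S^2$ and of the flavor field.
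We work to all orders in the deformation.

On the tensor branch, a local operator could act as a new source of $H$ only by carrying $H$-flux.
A point in six dimensions is surrounded by $S^5$, and
\begin{equation}
 H^3(S^5,\mathbb Z)=0 .
\end{equation}
Hence no local operator carries such a flux.
The disorder operator $e^{ia}$ of the four-dimensional EFT has no local counterpart in the SCFT.

The operators are therefore represented by gauge-invariant local functions of the light fields, in which $B$ occurs only through $H$.
They can modify the self-duality relation, and they can add a gauge-invariant three-form to $H$, which is a field redefinition.
They cannot change the coefficients in the Bianchi identity \eqref{B6}, which are fixed by the anomaly.
Equivalently, all of them are invariant under $B\to B+\beta\,\varepsilon/\mathcal A$, because this shift is locally a gauge transformation.

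In the deformed theory we define
\begin{equation}
 \tilde C_{\mu\nu\lambda}=\frac{1}{2\pi\mathcal A}\int_{S^2}\varepsilon\,H_{\mu\nu\lambda}.
\end{equation}
The background four-forms have no component along $\mathbb R^{1,3}$.
Averaging the Bianchi identity over the sphere thus gives \eqref{B4}, with $q$ the averaged color instanton density.
Consequently,
\begin{equation}
 \langle q\rangle=\d\langle\tilde C\rangle=0
\end{equation}
to all orders in every deformation.

It remains to consider extended sources, which spoil the quality in five dimensions.
A source of $H$ is a worldsheet, and it breaks the shift symmetry only if it wraps $S^2$.
By \eqref{B6}, the color instanton string has flux $\oint H/2\pi=1$.
Its Dirac pairing with a string of flux $n$ equals $n$, so $n$ must be an integer.
The color instantons therefore generate the whole charge lattice.

The instanton string wrapped on $S^2$ is the ordinary four-dimensional instanton, and its action $\phi_0\mathcal A$ is indeed $8\pi^2/g^2$, by \eqref{S}.
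The thin BPS string of the SCFT is the zero-size end of the same instanton moduli space \cite{SCFT,Duff}.
It contributes to $q$, as small instantons do in any completion of Yang-Mills theory.
Moreover, the BPS bound gives any wrapped source of flux $n$ an action of at least $|n|S$, at leading order.
Instantons of cutoff size are thus weighted by $e^{-S}$, to be compared with $\Lambda^4\propto e^{-4S/11}$.
There is no further source and no second action analogous to $M_WL$.
This establishes exact quality.

\section{Cosmic Strings of the Gauge Axion}

Consider a static string along $x^3$, with transverse space $\mathbb R^2\times S^2$.
By Stokes' theorem and \eqref{B6}, the axion winding around it is
\begin{equation}\label{wind}
 \frac{1}{2\pi}\oint\d a=\frac{1}{2\pi}\int_{S^1\times S^2}H=\int_{\mathbb R^2\times S^2}q .
\end{equation}
A smooth gluon field of unit instanton number is therefore an axion string.

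This explains how a smooth core can coexist with exact quality.
Because $H$ is self-dual, the electric and magnetic sources of $B$ are the same object.
Wrapped on the sphere, it is the QCD instanton.
Extended in space, it is the axion string.

\subsection{The Solution}

We take $A=W(b,w)$ in an $SU(2)$ subgroup of color.
A configuration of size $R$ sources $H$ and $\phi-\phi_0$ with a strength independent of $\nu$, whereas the gluon action is multiplied by $\phi_0\sim\nu^4$.
At leading order the gluons thus obey the Yang-Mills equations, and the core tension is
\begin{equation}\label{bound}
 T=\frac{\phi_0}{16\pi^2}\int\tr G_{mn}G_{mn}\ \geq\ \phi_0\left|\int q\right| ,
\end{equation}
where $m,n$ are transverse indices.
This inequality holds for all $SU(3)$ configurations.

From \eqref{curv} we obtain
\begin{align}
 \tr G_{mn}G_{mn}&=b_{12}^2+\frac{2|D_jw|^2}{R^2}+\frac{(1-|w|^2)^2}{R^4},\\
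 q&=\frac{1}{2\pi}\,\d u\wedge\frac{\varepsilon}{\mathcal A},
\end{align}
where $u=b+\mathrm{Im}(\bar wDw)$ has the curl
\begin{equation}
 u_{12}=b_{12}(1-|w|^2)+2\,\mathrm{Im}(\overline{D_1w}\,D_2w).
\end{equation}
Completing the squares gives
\begin{align}
 \tr G_{mn}G_{mn}={}&\left(b_{12}-\frac{1-|w|^2}{R^2}\right)^2\nonumber\\
 &+\frac{2}{R^2}|D_1w+iD_2w|^2+\frac{2u_{12}}{R^2}.
\end{align}
The bound \eqref{bound} is saturated when
\begin{equation}\label{vortex}
 b_{12}=\frac{1-|w|^2}{R^2},\qquad D_1w+iD_2w=0 .
\end{equation}

These are the equations of the critically coupled abelian vortex, whose relation to instantons on $\mathbb R^2\times S^2$ is well known \cite{ansatz,Taubes}.
By Taubes' theorem \cite{Taubes}, they have a smooth finite-energy solution with a single simple zero of $w$ at the origin.
The solution is unique up to gauge transformations and approaches the vacuum exponentially.
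In polar coordinates $(r,\chi)$ it has the form $w=h(r)e^{i\chi}$, $b=v(r)\,\d\chi$, where
\begin{equation}
 rh'=(1-v)h,\qquad v'=\frac{r}{R^2}(1-h^2).
\end{equation}
Near the origin $h=O(r)$ and $v=O(r^2)$, and both functions tend to one at infinity.

The two-form field follows in closed form,
\begin{equation}\label{Hsol}
 H=(1+*)\,u\wedge\frac{\varepsilon}{\mathcal A},\quad
 u=\left[1-(1-v)(1-h^2)\right]\d\chi .
\end{equation}
The dual term is closed, because $u$ has no divergence in the plane.
Hence both equations in \eqref{B6} hold.

Outside the core $u=\d a=\d\chi$, and the axion winds once.
At the origin the bracket in \eqref{Hsol} vanishes as $r^2$, so $H$ is regular everywhere.
The energy per unit length within a radius $R\ll r\ll\Lambda^{-1}$ is $T+\pi f^2\ln(r/R)$, with
\begin{equation}
 T=\phi_0=2\pi Sf^2 .
\end{equation}
This is \eqref{main}.
The same relation between tension and instanton action is familiar from string compactifications \cite{Reece}.
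Here it holds in the absence of any gravitational scale.

\subsection{Stability against Collapse}

The solution has no negative modes at leading order, since it saturates \eqref{bound}.
However, a small instanton of size $\rho\ll R$, located at a point of the sphere, has the same leading tension.
If corrections drove $\rho$ down to $\phi_0^{-1/2}$, the lightest string would lie outside the EFT after all.
We now show that they act in the opposite direction.

In flat space without backgrounds, supersymmetry makes the tension independent of $\rho$.
The largest correction comes from the hypermultiplets, the only fields charged under the flavor background.
We compute it for $\rho\ll R/\nu$, where the transverse space can be treated as flat.

Let $p$ be the Euclidean momentum along the worldsheet, and let $K=p^2-D_mD_m$.
The two complex scalars of a hypermultiplet contribute $2\,\Tr\ln K$.
For its Weyl fermion, the squared transverse Dirac operator has the same non-zero spectrum on both chiralities \cite{tHooft}, and the zero modes contribute a constant.
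We can thus use a single chirality.
We choose the one on which the Pauli term of the instanton vanishes.
The remaining Pauli term is $\pm F_{56}$.
The one-loop tension is then
\begin{align}
 \delta T=\int\frac{\d^2p}{(2\pi)^2}\,\Tr\big[\,2\ln K&-\ln(K+F_{56})\nonumber\\
 &-\ln(K-F_{56})\big],
\end{align}
with the vacuum value subtracted.

The first non-vanishing term in the expansion is $\Tr(K^{-1}F_{56}K^{-1}F_{56})$.
At distances much smaller than $R/\nu$, we can drop the flavor connection from $K$ and treat $F_{56}$ as constant.
Using $\int\d^2p\,(2\pi)^{-2}(p^2+X)^{-2}=1/(4\pi X)$, we find
\begin{equation}\label{dT}
 \delta T\simeq\frac{\tr F_{56}^2}{4\pi}\int_{|x|<R/\nu}\!\d^4x\ \tr[\Delta-\Delta_0](x,x).
\end{equation}
Here $\Delta$ and $\Delta_0$ are the four-dimensional scalar propagators with and without the instanton.

In the regular gauge, the propagator of a color doublet is \cite{BCCL}
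\begin{equation}
 \Delta(x,y)=\frac{\rho^2+x\cdot y+i\eta^c_{mn}x_my_n\sigma_c}
 {4\pi^2(x-y)^2\sqrt{(x^2+\rho^2)(y^2+\rho^2)}} ,
\end{equation}
with $\eta^c_{mn}$ the 't~Hooft symbol.
We take $y\to x$ along the radial direction, on which the Wilson line is trivial.
For parallel vectors, $(x^2+\rho^2)(y^2+\rho^2)=(\rho^2+x\cdot y)^2+\rho^2(x-y)^2$, and therefore
\begin{equation}
 \tr[\Delta-\Delta_0](x,x)=-\frac{\rho^2}{4\pi^2(x^2+\rho^2)^2}.
\end{equation}
The integral in \eqref{dT} equals $-\frac12\rho^2[\ln(R/\nu\rho)+O(1)]$.

Longer distances affect only the $O(1)$ term.
At such distances the instanton acts as a point-like perturbation of strength $\rho^2$, which multiplies vacuum propagators at coincident points.
These are infrared finite, even for the light modes in \eqref{mf}, because they are integrated over four non-compact momenta.

The classical energy of the small instanton exceeds $\phi_0$ by at most $O(\phi_0\rho^2/R^2)$, since the metric is flat up to terms of order $x^2/R^2$.
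This again affects only the $O(1)$ term.
All other corrections, including $H$ and $\phi$ exchange, cancel in the absence of backgrounds.
They are proportional to $\mathcal R$ or to $\tr F^2/\phi_0$, both of which are $O(R^{-2})$.
A term linear in $F$ is forbidden by the flavor symmetry.
Using \eqref{phi0}, we arrive at
\begin{equation}\label{Trho}
 T(\rho)=\phi_0-\frac{\phi_0\,\rho^2}{5R^2}\left[\ln\frac{R}{\nu\rho}+O(1)\right]+O(R^{-2}),
\end{equation}
where the last term may contain logarithms of $\nu$.
The same dimensional argument applies to a BPS string of cutoff size, whose tension is $\phi_0+O(R^{-2})$ up to logarithms.

Now take $\rho=\epsilon R/\nu$, with $\epsilon$ small but independent of $\nu$.
The logarithm dominates the bracket, and the tension is lowered by an amount of order
\begin{equation}
 \frac{\nu^2}{R^2}\,\epsilon^2\ln\frac1\epsilon .
\end{equation}
At large $\nu$ this exceeds the last term of \eqref{Trho}.
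Since $\epsilon^2\ln(1/\epsilon)\to0$ as $\epsilon\to0$, there is a constant $c>0$ such that every string with $\rho<cR/\nu$ is heavier than this one.
A thin string therefore expands.

The string cannot spread out and dissolve either.
Consider the Dirac operator of a test triplet on the sphere above each point of the plane.
By the index theorem and \eqref{wind}, its determinant winds once at infinity, and must vanish somewhere.
The square of this operator is $-D_\alpha D_\alpha+1/(2R^2)\pm G_{56}$.
A zero mode thus requires an eigenvalue of $G_{56}$ of magnitude at least $1/(2R^2)$.

The lightest string of unit winding consequently has a core of size
\begin{equation}\label{size}
 \phi_0^{-1/2}\ \ll\ \frac R\nu\ \lesssim\ \rho\ \lesssim\ R .
\end{equation}
We have not located the minimum within this range, and it need not be the symmetric solution \eqref{vortex}.
Throughout the range, however, the string is a weakly coupled soliton, and its leading tension is \eqref{main}.

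\subsection{Strings and Domain Walls}

At distances beyond $\Lambda^{-1}$, confinement generates the axion potential and the walls studied in \cite{DKSW}.
By \eqref{B4} and \eqref{f}, the axion obeys $f^2\,\d*\d a=\pm q$.
It therefore couples to the instanton density with unit coefficient, and a single wall interpolates across its full period.
Our string winds once, so it bounds exactly one wall, and $N=1$.
The edge of a hole in a gauge axion wall is a loop of the gluonic soliton constructed above.

\section{Conclusion and Outlook}

We have constructed a UV completion of the gauge axion in local quantum field theory.
Its vacuum is weakly coupled, and its massless fields are those of the minimal model.
The quality is exact against all local operators of the complete theory, and the only sources of $B$ are color instantons.

The construction confirms the existence of the strings inferred in \cite{DKSW}, and determines their tension and wall number.
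It also shows that they need not be fundamental.
They are unresolved at energies of order $f$, as a PQ string is unresolved below the mass of the radial mode.
At higher energies they are resolved by gluons, well before the EFT breaks down.
Unlike in the five-dimensional models \cite{CM,PV}, this introduces no new contribution to the axion potential.

The completion is six-dimensional at short distances, so it does not provide a renormalizable four-dimensional Lagrangian.
It has no bearing on the converse proposal, that gravity requires an axion of exact quality \cite{Dvali22}.
It accommodates QCD with light quarks, but we have not included the electroweak sector.
That extension, and the production of gluonic strings in the early universe, remain open.

\end{document}
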